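\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\van}{\mathrm{van}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem0}{Theorem}
\newtheorem{lemma0}[theorem0]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title[The Prym construction for cubics]{A short proof of the Prym
construction for the cohomology of a cubic hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Izadi showed that the primitive integral cohomology of a smooth cubic
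hypersurface is the Prym Hodge structure of an involution on a variety
of lines incident to a general line. We give a short proof, valid for
every smooth cubic of dimension at least four and without discarding
torsion. In a Lefschetz pencil of conic bundles, an explicit chain made
of halves of conics joins each vanishing cycle to a family of lines.
\end{abstract}
\maketitle

\section*{Introduction}

Projection from a line turns a smooth cubic threefold into a conic
bundle over the plane. The components of the singular conics form a
double cover of the discriminant curve, and Mumford identified the Prym
variety of this cover with the intermediate jacobian of the cubic
(\cite{CG}, Appendix C). Beauville \cite{B} extended this to quadric
bundles of odd dimension over the plane, and Izadi \cite{I} to the
cohomology of cubics of any dimension. The purpose of this paper is to
give a short proof of Izadi's theorem.

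Let $X\subset\bP^n$, $n\geq5$, be any smooth complex cubic hypersurface
and $l\subset X$ a general line. Write $X_l$ for the blow up of $X$
along $l$, and $S_l$ for the variety of lines in the fibers of the conic
bundle $X_l\to\bP^{n-2}$. Some fibers may be planes. Blowing up the
points below them produces a flat conic bundle, with discriminant
$Q_l'$. The lines in its fibers form a variety $S_l'$, with an
involution $i_l$ whose quotient is $Q_l'$. The varieties $S_l$ and
$S_l'$ are smooth of dimension $n-3$, and their families of lines define
Abel--Jacobi maps
\[
\psi:H^{n-3}(S_l,\bZ)\lra H^{n-1}(X,\bZ),\qquad
\psi':H^{n-3}(S_l',\bZ)\lra H^{n-1}(X,\bZ).
\]
The primitive part $H^{n-3}(S_l',\bZ)^0$ consists of the classes whose
cup products with three divisor classes vanish: the hyperplane class $h$
of $\bP^{n-2}$, the Pl\"ucker class $\sigma_1$, and the class $e_2$ of
the exceptional divisor of $S_l'\to S_l$. We prove the following
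statements, which are Theorems 5.1, 5.9 and 5.8 of \cite{I}. The last is
the main theorem.

\begin{lemma0}\label{full}
The maps $\psi$ and $\psi'$ are surjective.
\end{lemma0}

\begin{theorem0}\label{form}
For $a,b\in H^{n-3}(S_l',\bZ)^0$ we have
$\psi'(a)\cdot\psi'(b)=a\cdot i_l^*b-a\cdot b$.
\end{theorem0}

\begin{theorem0}\label{main}
The map $\psi'$ sends $H^{n-3}(S_l',\bZ)^0$ onto the primitive
cohomology $H^{n-1}(X,\bZ)^0$. Its kernel on $H^{n-3}(S_l',\bZ)^0$ is
the subgroup of $i_l$-invariant classes.
\end{theorem0}

The introduction of \cite{I} also describes this kernel as the image of
$H^{n-3}(Q_l',\bZ)^0$. We show in Corollary \ref{quotient} that this
second description is correct after inverting $2$, and that it fails
over $\bZ$ for $n=5$.

The proof in \cite{I} begins with a study of the variety of planes in
$X$. It obtains Lemma \ref{full} from mixed Hodge theory on an iterated
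blow up, and Theorem \ref{main} by an induction on $n$ which also
computes the cohomology of $S_l$ in the other degrees. We need none of
these steps, and we use no result of \cite{I}. The case $n=5$ has been
treated again by Shen \cite{S1} and Huybrechts \cite{H}. The closest
work in arbitrary dimension is Shen's \cite{S2}, where $l$ is replaced
by a general rational curve of degree at least $2$ and cohomology is
taken modulo torsion.

Two of the ideas below are borrowed. Proving that an Abel--Jacobi map is
onto by lifting vanishing cycles is the method of Clemens \cite{C} and
Letizia \cite{Le}. Shen uses it in \cite{S2}, and Shimada gives a
general local criterion for such liftings (\cite{Sh}, Theorem 3.1). The
identity behind Theorem \ref{form} is the usual one for conic bundles
(see \cite{B} and \cite{NS}). What makes the argument short is that we
apply the first idea to $X_l$, viewed as a very ample divisor in a
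$\bP^2$-bundle. The lifting can then be written down in one formula, and
the lifted class is primitive for an evident reason. Theorem \ref{main}
thus comes first, and Lemma \ref{full} is a consequence of it.

In Section 1 we prove the only genericity statement we need. In Section
2 we realize $S_l'$ in a $\bP^2\times\bP^2$-bundle, whose cohomology
defines the primitive classes. In Section 3 we lift the vanishing
cycles, and in Section 4 we prove the three statements above.

\section*{Notation and Conventions}

We put $m=n-3$. Cohomology has integer coefficients unless others are
shown. Projective bundles parametrize one-dimensional subspaces, and a
class keeps its name after pull-back. The hyperplane class of $\bP^n$ is
$\zeta$, and $H^{m+2}(X)^0$ is the kernel of cup product with $\zeta$.
This group is torsion-free and its intersection form is nondegenerate.

Write $\bP^n=\bP W$ and $l=\bP V$, and let $G$ be an equation of $X$.
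The space $B=\bP(W/V)\cong\bP^{m+1}$ parametrizes the planes containing
$l$. These planes are the fibers of $\bP E\to B$, where
$E\subset W\otimes\cO_B$ is isomorphic to
$\cO_B^{\oplus2}\oplus\cO_B(-1)$. The variety
$\bP E\subset\bP^n\times B$ is the blow up of $\bP^n$ along $l$.
Dividing $G|_E$ by the linear form $E\to\cO_B(-1)$ which defines $l$
gives a family of ternary quadratic forms
\[
q\in H^0(B,\Sym^2E^*\otimes\cO_B(1)).
\]
Its zero divisor in $\bP E$ is $X_l$, of class $2\zeta+h$. We write
$\epsilon:X_l\to X$ for the blow up map and $T_l\subset B$ for the zero
scheme of $q$.

We use two classical facts on lines (\cite{CG}, Lemma 7.7 and Corollary
7.6). The Fano scheme $F$ of lines in $X$ is smooth of dimension $2n-6$.
A line $l'\subset X$ is of \emph{second type} if the map
$W\to H^0(\cO_{l'}(2))$, $w\mapsto\partial_wG|_{l'}$, is not onto, and
such lines form a family of dimension at most $n-3$. For such a line the
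map has rank $2$, as $X$ is smooth, so its kernel defines a linear space
$\bT_{l'}\cong\bP^{n-2}$.

\section{The planes through a general line}

Let $R=\bigoplus R_d=\bC[x_0,x_1,x_2]$. In a local trivialization, $q$
is a map from $B$ to $R_2$. The forms of rank $2$, $1$ and $0$ are
$GL_3$-orbits in $R_2$, of codimension $1$, $3$ and $6$. At a product
$\beta\gamma$ of nonzero linear forms, the tangent space to the orbit is
$\beta R_1+\gamma R_1$.

\begin{definition}
The line $l$ is \emph{good} if $q$ is transverse to these three orbits.
\end{definition}

This does not depend on the trivialization.

\begin{proposition}\label{good}
On every smooth cubic $X$, a general line is good.
\end{proposition}

\begin{proof}
Let $v_0,v_1$ be a basis of $V$. After pull-back by the submersion
$W\setminus V\to B$, the map $q$ becomes
\[
w\longmapsto G(x_0v_0+x_1v_1+x_2w)/x_2 .
\]
At a point corresponding to the plane $P=\bP\widehat P$, the image of
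its differential is therefore
\[
J=\{\partial_{w'}G|_P : w'\in W\}\subset R_2 .
\]
Since $X$ is smooth, the linear system $J$ has no base point. We
consider the three ranks in turn.

\emph{Rank $2$.} The space $\beta R_1+\gamma R_1$ is the hyperplane of
conics through the point $\beta=\gamma=0$. It does not contain $J$, so
$q$ is transverse.

\emph{Rank $1$.} Here $G|_P=x_2\beta^2$, and transversality fails
exactly when the line $l'=\{\beta=0\}$ is of second type. In that case
$l'\subset P\subset\bT_{l'}$. Such pairs $(l',P)$ form a family of
dimension at most $(n-3)+(n-4)<\dim F$. As $P\cap X=2l'+l$, the pair
determines $l$. So this does not happen for general $l$.

\emph{Rank $0$.} Here $P\subset X$, and we must show that $J=R_2$.
Decompose the variety of flags (line $\subset$ plane $\subset X$) into
finitely many smooth pieces, and apply Sard's theorem to their maps to
$F$. For general $l$ and every plane $P$ with $l\subset P\subset X$, it
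follows that each tangent vector to $F$ at $l$ lifts to a first order
deformation of the flag $l\subset P$ in $X$.

Let $A=R/(J)$. We claim that multiplication by $x_2$ is injective from
$A_2$ to $A_3$. For a linear map $\phi:\widehat P\to W$, let $D_\phi G$
be the cubic form $x\mapsto dG_x(\phi(x))$. These forms make up $R_1J$.
Suppose that $x_2c=D_\phi G$ with $c\in R_2$. Then $D_\phi G$ vanishes
on $V$, which says that $\phi|_V$ is tangent to $F$ at $l$. Lifting this
vector gives $\phi':\widehat P\to W$ with $D_{\phi'}G=0$ and
$\phi'|_V\equiv\phi|_V$ modulo $V$. Adding to $\phi'$ a map with values
in $V$ does not change $D_{\phi'}G$, so we may assume
$\phi'|_V=\phi|_V$. Then $\phi-\phi'=x_2w'$ for some $w'\in W$, and
$c=\partial_{w'}G|_P\in J$. This proves the claim.

Three general members of $J$ have no common zero. Hence $A$ is a
quotient of a complete intersection $\bar A$ with Hilbert function
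$1,3,3,1$ and socle $\bar A_3$. By the claim, $\dim A_2\leq\dim
A_3\leq1$, so the kernel of $\bar A\to A$ is nonzero. Every nonzero
ideal of $\bar A$ contains its one-dimensional socle. Thus $A_3=0$, and
the claim gives $A_2=0$.
\end{proof}

The criteria found in this proof show that every line in the set $U_0$
of \cite{I}, Definition 4.2, is good. From now on $l$ is any good line.

\section{The variety $S_l'$ and its primitive cohomology}

Let $N=\bP E^*\times_B\bP E^*$. Its points are triples
$(y,[\beta],[\gamma])$, with $\beta$ and $\gamma$ nonzero linear forms
on $E_y$. Its cohomology ring is generated by $h$ and the classes
$\xi_1,\xi_2$ of the bundles $\cO(1)$ on the two factors. Put
\begin{align*}
S_l&=\{(y,[\beta]):\beta\text{ divides }q_y\}\subset\bP E^*,\\
S_l'&=\{(y,[\beta],[\gamma]):q_y\in\bC\,\beta\gamma\}\subset N .
\end{align*}
These are the zero schemes of sections, induced by $q$, of bundles of
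rank $3$ and $5$. The involution $i_l$ exchanges $\beta$ and $\gamma$.
The projection $\mu:S_l'\to S_l$ is an isomorphism over $B\setminus
T_l$. The part of $S_l'$ over $T_l$ is a $\bP^2\times\bP^2$-bundle
$\cE\to T_l$.

\begin{lemma}\label{smooth}
The sections defining $T_l$, $S_l$ and $S_l'$ vanish transversally. Thus
$S_l$ and $S_l'$ are smooth of pure dimension $m$, and $T_l$ is empty or
a smooth complete intersection of dimension $m-5$. The points where $q$
has rank $2$ are dense in $S_l$ and in $S_l'$.
\end{lemma}

\begin{proof}
At a point of $T_l$ the differential $dq_y$ is onto, which settles all
three sections there. Elsewhere we may write $q_y=\beta\gamma\neq0$. The
differentials of the sections defining $S_l$ and $S_l'$ then have image
$\operatorname{Im}dq_y+\beta R_1+\gamma R_1$, taken modulo $\beta R_1$
and modulo $\beta\gamma$ respectively. This sum is $R_2$ because $l$ is
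good. The scheme $T_l$ is a complete intersection because
$\Sym^2E^*\otimes\cO_B(1)$ is a sum of six ample line bundles. Finally,
the parts of $S_l$ and $S_l'$ where $q$ has rank $1$ have dimension
$m-2$, and those where $q=0$ have dimension $m-3$ and $m-1$.
\end{proof}

This $S_l'$ is the variety of the Introduction. Indeed, the blow up of
$B$ along $T_l$ consists of the pairs $(y,[q'])$ with $q_y\in\bC q'$.
The fiber of the new conic bundle over such a pair is $\{q'=0\}$, and a
line in it amounts to a factorization $[q']=[\beta\gamma]$.

Let $U=\ker\beta\subset E$, so that $\sigma_1=c_1(U^*)=h+\xi_1$. On
$S_l'$ we have $q=c\,\beta\gamma$, where $c$ is a section of a line
bundle of class $h-\xi_1-\xi_2$. The zero scheme of $c$ is $\cE$, so
$e_2=h-\xi_1-\xi_2$. Hence $h,\sigma_1,e_2$ generate the same group as
$h,\xi_1,\xi_2$, and
\begin{equation}\label{prim}
H^m(S_l')^0=\{a\in H^m(S_l'):a\cup c=0\text{ for all }c\in H^2(N)\}.
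\end{equation}
In particular this group is stable under $i_l$.

Let $p:L=\bP U\to S_l'$ be the family of lines and $\rho:L\to X_l$ the
natural map. Put $\Psi=\rho_*p^*$ and $\Phi=p_*\rho^*$. Then
$\psi'=\epsilon_*\Psi$. Since $L$ is the pull-back of the family of
lines on $S_l$, we also have $\psi'=\psi\mu_*$ and $\psi=\psi'\mu^*$.
Let $H_{\van}$ be the kernel of the Gysin map $H^{m+2}(X_l)\to
H^{m+4}(\bP E)$.

\begin{lemma}\label{van}
We have $H_{\van}=\epsilon^*H^{m+2}(X)^0$ and $\Psi(H^m(S_l')^0)\subset
H_{\van}$. Consequently, if $a$ is primitive, then $\psi'(a)$ is
primitive and $\Psi(a)=\epsilon^*\psi'(a)$.
\end{lemma}

\begin{proof}
The cohomology of $\bP E$ is torsion-free and is generated by $\zeta$
and $e_1=\zeta-h$, the class of the exceptional divisor. So $H_{\van}$
is the orthogonal complement of the monomials in $\zeta$ and $e_1$. The
blow up formula gives an orthogonal decomposition into unimodular
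lattices
\[
H^{m+2}(X_l)=\epsilon^*H^{m+2}(X)\oplus\ker\epsilon_* .
\]
If $m$ is odd, there are no monomials in this degree,
$\ker\epsilon_*=0$, and all of $H^{m+2}(X)$ is primitive. If $m=2k$,
then $\zeta^2e_1=0$ leaves only the monomials $\zeta^{k+1}$, $\zeta
e_1^k$ and $e_1^{k+1}$, and the last two span $\ker\epsilon_*$. The
first assertion follows in both cases.

The bundle $\bP U$ and its map to $\bP E$ are defined over all of $N$.
So for $c\in H^{m+2}(\bP E)$ the class $\Phi(c)$ comes from $H^m(N)$. By
(\ref{prim}), a primitive $a$ satisfies $\Psi(a)\cdot c=a\cdot\Phi(c)=0$.
\end{proof}

\begin{lemma}\label{exc}
A class $a\in H^m(S_l')^0$ restricts to zero on $\cE$.
\end{lemma}

\begin{proof}
By the Lefschetz hyperplane theorem, $H^*(T_l)$ is torsion-free, and
outside degree $m-5$ it is spanned over $\bQ$ by powers of $h$. As $m-2$
and $m-5$ have different parities, the projective bundle formula shows
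that $H^{m-2}(\cE,\bQ)$ is spanned by classes $c$ coming from $N$. For
these, $\int_\cE a\,c=\int_{S_l'}a\,e_2\,c=0$. Since $\cE$ has dimension
$m-1$ and torsion-free cohomology, Poincar\'e duality gives $a|_\cE=0$.
\end{proof}

\section{Lifting the vanishing cycles}

We use the following theorem of Lefschetz (see \cite{La}, or \cite{V},
Section 2.1 and Lemma 2.26). Let $Y$ be a smooth member of a very ample
linear system on a smooth projective variety $M$. In a general pencil
through $Y$, each singular member has a single singular point, which is
a node and is not a base point. The vanishing cycles of these nodes,
carried to $Y$ along a system of disjoint arcs, generate the kernel of
$H_{\dim Y}(Y,\bZ)\to H_{\dim Y}(M,\bZ)$.

\begin{proposition}\label{onto}
We have $\Psi(H^m(S_l')^0)=H_{\van}$.
\end{proposition}

\begin{proof}
The class $2\zeta+h$ is very ample on $\bP E\subset\bP^n\times B$. Take
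a general pencil $(Y_t)$ through $X_l$ in this linear system. Its
members are defined by sections $q^t$ of $\Sym^2E^*\otimes\cO_B(1)$, and
$q^t$ defines $S_t'\subset N$ as $q$ defines $S_l'$.

Each node of the pencil is the vertex of a conic of rank $2$. Indeed,
the pairs formed by a member of the linear system and one of its
singular points make up an irreducible variety, of dimension one less
than the system. The conic through that point is singular there, so it
has rank at most $2$. Rank $2$ does occur, for the product of the two
coordinates on the summand $\cO_B^{\oplus2}$ of $E$ with a linear form
on $B$. So the members singular at a point of a fiber of rank at most
$1$ have codimension at least $2$, and the pencil misses them.

By Lemma \ref{smooth}, for $t$ outside a finite set $Z$, which does not
contain the parameter of $X_l$, the variety $Y_t$ is smooth and $S_t'$
is cut out transversally. Off $Z$, Ehresmann's theorem makes the maps
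$\Psi_t:H^m(S_t')\to H^{m+2}(Y_t)$ a morphism of local systems. The
primitive parts, defined by (\ref{prim}), form a local subsystem, and so
do their images. The arcs in Lefschetz's theorem can be chosen to avoid
$Z$ except at their end points. By Lemma \ref{van}, it is therefore
enough to show that, near a singular member, the vanishing cycle is the
image of a primitive class.

Near the point of $B$ below the node, and for $t$ near the critical
value, completing the square gives
\[
q^t=uv+g(y,t)\,w^2 ,
\]
where $u,v,w$ are linear coordinates on $E_y$ depending holomorphically
on $(y,t)$. The node is at $u=v=0$. There $g$ vanishes and has a
nondegenerate critical point as a function of $y$. Moreover $\partial
g/\partial t\neq0$, since the node is not a base point. By the Morse
lemma with parameters, there are local coordinates $z_1,\dots,z_{m+1}$
on $B$, depending on $t$, and a local coordinate $\tau$ on the pencil,
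such that
\[
q^t=uv+(z_1^2+\dots+z_{m+1}^2-\tau)\,w^2 .
\]
Fix $t\notin Z$ with $\tau$ small, real and positive, and put
$D=\{z\in\bR^{m+1}:|z|^2\leq\tau\}$. The vanishing cycle is the sphere
\[
\Sigma=\{(z,[\bar v:v:1]):z\in D,\ |z|^2+|v|^2=\tau\}\subset Y_t .
\]

The map $z\mapsto(z,[u],[v])$ embeds the ball $D$ in $N$, and sends
$\partial D$ into $S_t'$. Let $a\in H^m(S_t')$ be Poincar\'e dual to
this sphere. Every class in $H^2(N)$ is zero on $D$, hence on $\partial
D$, so $a$ is primitive. The class $\Psi_t(a)$ is dual to the cycle
swept out by the lines $\{u=0\}$ over $\partial D$.

Now write $\bP^1=\bC\cup\{\infty\}$ and consider
\[
C=\{(z,v)\in D\times\bP^1:|z|^2+|v|^2\geq\tau\}.
\]
This is $D\times\bP^1$ with an open ball removed. As a chain, its
boundary is the difference of $\partial D\times\bP^1$ and the sphere
$|z|^2+|v|^2=\tau$. Map $C$ to $Y_t$ by
\[
(z,v)\longmapsto(z,[u:v:1]),\qquad u=\frac{\tau-|z|^2}{v}.
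\]
Since $|u|\leq|v|$ on $C$, this map extends continuously to $v=0$, with
value $(z,[0:0:1])$, and to $v=\infty$, with value $(z,[0:1:0])$. On
$\partial D\times\bP^1$ we have $u=0$, and the map parametrizes the
cycle of lines. On the sphere we have $u=\bar v$, and it parametrizes
$\Sigma$. Hence $\Psi_t(a)$ is dual to $\pm[\Sigma]$.
\end{proof}

\section{The main Theorem}

\begin{proposition}\label{corr}
For $a\in H^m(S_l')^0$ we have $\Phi\Psi(a)=i_l^*a-a$ in $H^m(S_l')$.
\end{proposition}

\begin{proof}
The map $\Phi\Psi$ is induced by the composite correspondence
\[
\Theta=(p\times p)_*(\rho\times\rho)^![\Delta_{X_l}],
\]
which is represented by a cycle of dimension $m$ on $S_l'\times_BS_l'$
(\cite{F}, Sections 8.1 and 16.1). This fiber product is the union of
the diagonal, the graph of $i_l$, and a subset of $\cE\times\cE$. A
cycle supported on $\cE\times\cE$ acts on $a$ through $a|_\cE$, which is
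zero by Lemma \ref{exc}. It remains to find the multiplicities in
$\Theta$ of the components of the diagonal and of the graph, which have
dimension $m$.

By Lemma \ref{smooth}, we may do this near a point of $B$ where $q$ has
rank $2$. There $X_l=\{uv+gw^2=0\}$, and $g$ is a local coordinate on
$B$ because $l$ is good. The variety $S_l'$ consists of two copies of
$\{g=0\}$, and $\rho$ maps the two corresponding pieces of $L$
isomorphically onto the divisors
\[
L_1=\{g=u=0\},\qquad L_2=\{g=v=0\}.
\]
These meet transversally in $X_l$, at one point of each singular conic.
So the graph has multiplicity $1$. By the self-intersection formula, the
multiplicity of the diagonal is the degree of $\cO(L_j)$ on a line of
$L_j$. This degree is $-1$, because $L_1+L_2$ is the divisor of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{form}]
By Lemma \ref{van} and Proposition \ref{corr},
\[
\psi'(a)\cdot\psi'(b)=\Psi(a)\cdot\Psi(b)=a\cdot\Phi\Psi(b)
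=a\cdot i_l^*b-a\cdot b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{van} and Proposition \ref{onto} give
$\psi'(H^m(S_l')^0)=H^{m+2}(X)^0$. Let $b$ be primitive. If
$\psi'(b)=0$, then $i_l^*b-b=\Phi\epsilon^*\psi'(b)=0$. Conversely,
suppose that $i_l^*b=b$. By Theorem \ref{form} and the surjectivity just
proved, $\psi'(b)$ is orthogonal to all of $H^{m+2}(X)^0$. It lies in
this nondegenerate lattice, so it is zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{full}]
Since $\psi'=\psi\mu_*$ and $\psi=\psi'\mu^*$, the two maps have the
same image, and it contains $H^{m+2}(X)^0$. This finishes the proof for
$m$ odd. For $m=2k$, it is enough to find $a\in H^m(S_l)$ with
$\psi(a)\cdot\zeta^{k+1}=1$.

We have $\psi(a)\cdot\zeta^{k+1}=a\cdot s$, where $s=h^{k-1}\sigma_1$ is
the term of degree $k$ in $c(U)^{-1}=(1+\xi_1)/(1-h)$. As
$c_2(U)=\sigma_1(\sigma_1-h)$, the class of $S_l$ in $\bP E^*$ is
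\[
c_3(\Sym^2U^*\otimes\cO_B(1))
=4\sigma_1^3+2h\sigma_1^2-h^2\sigma_1+h^3 .
\]
The class $\sigma_1$ is that of $\cO(1)$ on $\bP
E^*=\bP(\cO_B\oplus\cO_B(-1)^{\oplus2})$, so $\sigma_1^{j+2}$ pushes
forward to $(j+1)h^j$ on $B$. Therefore $s\cdot s=16+6-2+1=21$ on $S_l$.
This number is square-free, so $s$ is indivisible modulo torsion, and
Poincar\'e duality provides $a$.
\end{proof}

Finally, let $f:S_l'\to Q_l'$ be the quotient map. Let $H^m(Q_l')^0$ be
the group of classes whose pull-back by $f$ is primitive, and let $K$ be
the kernel in Theorem \ref{main}.

\begin{corollary}\label{quotient}
We have $2K\subset f^*H^m(Q_l')^0\subset K$. For $n=5$ and $l$ general,
$K$ is not contained in $f^*H^2(Q_l')$.
\end{corollary}

\begin{proof}
Pull-backs by $f$ are invariant, and $a+i_l^*a$ is the pull-back of the
transfer of $a$. With Theorem \ref{main}, this gives the two inclusions.

For $n=5$ we have $S_l'=S_l$. The group $H^2(S_l)$ is a unimodular
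lattice of rank $60$, whose invariant part has rank $37$ (\cite{H},
Theorem 0.1 and Section 1.4). So $K$ is a saturated sublattice of rank
at least $35$. The product of two pull-backs is even, as $f$ has degree
$2$. If $K$ consisted of pull-backs, then $K/2K$ would be a totally
isotropic subspace of dimension at least $35$ for a nondegenerate form
on $(\bZ/2)^{60}$. This is impossible.
\end{proof}

The failure of the invariant classes of a surface with involution to be
pull-backs from the quotient is computed in \cite{S1}, Section 2.

\begin{thebibliography}{NS}

\bibitem[B]{B} A. Beauville, \emph{Vari\'et\'es de Prym et jacobiennes
interm\'ediaires}, Ann. Sci. \'Ecole Norm. Sup. (4) 10 (1977), 309--391.

\bibitem[C]{C} C. H. Clemens, \emph{On the surjectivity of Abel--Jacobi
mappings}, Ann. of Math. 117 (1983), 71--76.

\bibitem[CG]{CG} C. H. Clemens and P. A. Griffiths, \emph{The
intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972),
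281--356.

\bibitem[F]{F} W. Fulton, \emph{Intersection theory}, second edition,
Springer, 1998.

\bibitem[H]{H} D. Huybrechts, \emph{Nodal quintic surfaces and lines on
cubic fourfolds}, with an appendix by J. Ottem, arXiv:2108.10532.

\bibitem[I]{I} E. Izadi, \emph{A Prym construction for the cohomology of
a cubic hypersurface}, Proc. London Math. Soc. (3) 79 (1999), 535--568.
Our references are to the preprint, arXiv:alg-geom/9701012.

\bibitem[La]{La} K. Lamotke, \emph{The topology of complex projective
varieties after S. Lefschetz}, Topology 20 (1981), 15--51.

\bibitem[Le]{Le} M. Letizia, \emph{The Abel--Jacobi mapping for the
quartic threefold}, Invent. Math. 75 (1984), 477--492.

\bibitem[NS]{NS} J. Nagel and M. Saito, \emph{Relative Chow--K\"unneth
decompositions for conic bundles and Prym varieties}, arXiv:0806.1507.

\bibitem[S1]{S1} M. Shen, \emph{Surfaces with involution and Prym
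constructions}, arXiv:1209.5457.

\bibitem[S2]{S2} M. Shen, \emph{Prym--Tjurin constructions on cubic
hypersurfaces}, Doc. Math. 19 (2014), 867--903.

\bibitem[Sh]{Sh} I. Shimada, \emph{Vanishing cycles, the generalized
Hodge conjecture and Gr\"obner bases}, arXiv:math/0311180.

\bibitem[V]{V} C. Voisin, \emph{Hodge theory and complex algebraic
geometry II}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
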